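\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Finite-dimensional dynamics for fast diffusion]{A short proof of the finite-dimensional approximation of fast diffusion near extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Seis showed that, close to extinction, solutions of the fast diffusion equation on a bounded domain follow a finite-dimensional manifold up to an error of any prescribed exponential order. We give a short proof of their theorem, in which the B\'enilan--Crandall inequality and one integration by parts take the place of boundary regularity theory.
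\end{abstract}
\maketitle

\section{Introduction}
This note concerns the extinction of non-negative solutions to the Dirichlet problem for the fast diffusion equation,
\begin{equation}\label{fde}
\partial_\tau w=\Delta w^m\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, and the exponent $m\in(0,1)$ satisfies $m>\frac{N-2}{N+2}$. Every bounded solution vanishes identically after a finite time $T$; the survey \cite{BF24} describes the background. To resolve the dynamics near $T$, one sets $p=1/m$ and
\begin{equation}\label{scaling}
w(\tau,x)=\big((1-m)(T-\tau)\big)^{\frac1{1-m}}v^p(t,x),\qquad t=\frac1{p-1}\log\frac{T}{T-\tau},
\end{equation}
which leads to
\begin{equation}\label{rescaled}
\frac1p\partial_tv^p=\Delta v+v^p\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega .
\end{equation}

Berryman and Holland \cite{BH80} found that, as $t\to\infty$, the function $v$ accumulates at positive solutions of
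\[
-\Delta V=V^p\quad\text{in }\Omega,\qquad V=0\quad\text{on }\partial\Omega .
\]
Feireisl and Simondon \cite{FS00} proved that there is only one such limit $V$, and Bonforte, Grillo and V\'azquez \cite{BGV12} that the relative error $h=v/V-1$ tends to zero uniformly. For non-degenerate $V$, the sharp exponential rate was obtained by Bonforte and Figalli \cite{BF21}, and later by Akagi \cite{Ak23} with energy methods. Degenerate profiles of Morse--Bott type are treated in \cite{AIM26}. In general, Choi, McCann and Seis \cite{CMS23} showed that $h$ decays either exponentially or no faster than $1/t$. Choi and Seis \cite{CS24} then proved that in both cases the dynamics are finite-dimensional up to an exponentially small error. Our aim is a simpler proof of this last result.

To state it, we divide \eqref{rescaled} by $V^p(1+h)^{p-1}$ and obtain
\begin{equation}\label{relerr}
\partial_th+\cL h=\cM(h),
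\end{equation}
where
\[
\cA h=-V^{-1-p}\,\grad\cdot(V^2\grad h),\qquad \cL=\cA-(p-1),\qquad \cM(h)=a(h)\cA h+b(h),
\]
and
\[
a(s)=1-(1+s)^{1-p},\qquad b(s)=(1+s)a(s)-(p-1)s .
\]
Of these two functions we only use that they are smooth on $[-\frac12,\frac12]$ and that $a(0)=b(0)=b'(0)=0$. Solutions are understood in the weak sense, with $v$ locally square integrable in time with values in $H^1_0(\Omega)$. As long as $\|h\|_{L^\infty}\le\frac12$, equations \eqref{rescaled} and \eqref{relerr} are equivalent by the chain rule, and their solutions are smooth in the interior of $\Omega$.

The operator $\cL$ is self-adjoint in $L^2_{p+1}=L^2(\Omega,V^{p+1}dx)$ and has discrete spectrum $\lambda_1<\lambda_2<\cdots$. We fix $K\ge1$ and a rate $\lambda_-\in(\lambda_K,\lambda_{K+1})$. We let $E_c$ be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_K$, and $E_s$ its orthogonal complement in $L^2_{p+1}$. The notation $\lesssim$ hides constants that depend only on $\Omega$, $p$, $V$ and $\lambda_-$.

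\begin{theorem}[{Finite-dimensional approximation, \cite[Theorem 1.1]{CS24}}]\label{main}
There is $\eps_0>0$ such that for each $\eps\in(0,\eps_0)$ one can find a Lipschitz map $\theta_\eps:E_c\to E_s$ with $\theta_\eps(0)=0$ and the following property. If $h$ solves \eqref{relerr} and $\|h(t)\|_{L^\infty}\to0$ as $t\to\infty$, then there are a time $t_0>0$ and an evolution $\tilde h_\eps(t)\in\graph\theta_\eps$, $t\ge t_0$, with
\begin{equation}\label{approx}
\|h(t)-\tilde h_\eps(t)\|_{L^2_{p+1}}\lesssim e^{-\lambda_-(t-t_0)}\qquad\text{for all }t\ge t_0 .
\end{equation}
This evolution solves \eqref{relerr} on every time interval on which
\begin{equation}\label{small}
\|\tilde h_\eps(t)\|_{L^\infty}\le\eps,\qquad\|V\grad\tilde h_\eps(t)\|_{L^\infty}\le\eps .
\end{equation}
\end{theorem}

As in \cite{CS24}, the evolution is a trajectory of a truncated version of \eqref{relerr}, which generates a semi-flow on $L^2_{p+1}$ and leaves the graph of $\theta_\eps$ invariant. Our truncation is a different one, so the two graphs need not coincide.

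The difficulty is that $\cM$ contains as many derivatives as $\cL$. Choi and Seis deal with it by cutting off both $h$ and $V\grad h$ pointwise. To know that this cut-off is eventually inactive, they need a gradient estimate up to the boundary, which comes from the regularity theory of \cite[Section 5]{CMS23}. They then estimate the time-one map of the truncated flow and, by Koch's method \cite{Ko97}, construct a center manifold, a stable foliation, and the intersection of the two.

Our main observation is that no pointwise gradient bound is needed. It is enough that \emph{multiplication} by $V\grad h$ be a small operator from the energy space to $L^2(\Omega)$. This follows from the uniform smallness of $h$ by one integration by parts, because the B\'enilan--Crandall inequality \cite{BC81} bounds $\Delta v$ from above. Moreover, the condition defines a closed convex set on which $\cM$ has a small Lipschitz constant. We can therefore truncate by projecting onto this set, and no cut-off function has to be differentiated. The theorem then follows from two applications of the contraction principle, without time-one maps or foliations.

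The individual tools are classical. The smallness condition is of the kind studied in the theory of Sobolev multipliers \cite{MS09}, the integration by parts is Caccioppoli's, and the projection generalizes the usual radial retraction onto a ball. The two contractions are the Lyapunov--Perron method in weighted $L^2$ spaces of Miklav\v ci\v c \cite{Mi91}. We follow the version of Zelik \cite[Section 2]{Ze14}, including his use of a cut-off in time to find the approximating trajectory, and give full proofs. No result of \cite{CMS23} or \cite{CS24} is used.

\emph{Plan of the paper.} Section \ref{S2} sets up the truncation and shows that decaying solutions eventually do not see it. Section \ref{S3} contains the construction of the manifold and the proof of Theorem \ref{main}.

\section{Truncated problem}\label{S2}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2_{p+1}$, while $L^2$ denotes the unweighted space. The energy space is the Hilbert space
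\[
Y=\{h:\ Vh\in H^1_0(\Omega)\},\qquad\|h\|_Y^2=\|\grad(Vh)\|_{L^2}^2=\|V\grad h\|_{L^2}^2+\|h\|^2 .
\]
The last identity follows from $-\Delta V=V^p$ by an integration by parts if $h\in C_c^\infty(\Omega)$, and such functions are dense in $Y$. Note that $1\in Y$. Hopf's lemma gives $V\gtrsim\dist(\cdot,\partial\Omega)$, so Hardy's inequality for $V\zeta\in H^1_0(\Omega)$ provides a constant $\kappa$ with
\begin{equation}\label{hardy}
\|\zeta\|_{L^2}\le\kappa\|\zeta\|_Y\qquad\text{for all }\zeta\in Y .
\end{equation}

The operator $\cL+p=\cA+1$ is the one associated with the form $\|\cdot\|_Y^2$, and $Y$ embeds compactly into $L^2_{p+1}$ by Rellich's theorem. Hence $L^2_{p+1}$ has an orthonormal basis of eigenfunctions $\varphi_j\in Y$ with $\cL\varphi_j=\mu_j\varphi_j$, where $1-p\le\mu_j\to\infty$ are the eigenvalues repeated according to multiplicity. We extend $\la\cdot,\cdot\ra$ to the pairing of $Y^*$ with $Y$ and put $f_j=\la f,\varphi_j\ra$. Then
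\[
\|h\|_Y^2=\sum_j(\mu_j+p)h_j^2,\qquad\|f\|_{Y^*}^2=\sum_j\frac{f_j^2}{\mu_j+p}.
\]
Given an interval $I$ and $f\in L^2_{loc}(I;Y^*)$, a solution of $\partial_tu+\cL u=f$ on $I$ is a function $u\in C(I;L^2_{p+1})\cap L^2_{loc}(I;Y)$ that satisfies the equation in $Y^*$. By density, it is equivalent to test it with all $\zeta\in C_c^\infty(\Omega)$, or with all $\varphi_j$.

We measure gradients by the quantity
\[
[h]=\sup\big\{\|\zeta V\grad h\|_{L^2}:\ \zeta\in C_c^\infty(\Omega),\ \|\zeta\|_Y\le1\big\}.
\]
By Fatou's lemma,
\begin{equation}\label{mult}
\|\zeta V\grad h\|_{L^2}\le[h]\,\|\zeta\|_Y\qquad\text{for all }\zeta\in Y .
\end{equation}
For $0<\eps\le\frac12$, we set
\[
\cC_\eps=\big\{h\in Y:\ \|h\|_{L^\infty}\le\eps,\ [h]\le\kappa\eps\big\}.
\]
Since $[\,\cdot\,]$ is a supremum of continuous seminorms on $Y$, the set $\cC_\eps$ is closed and convex. By \eqref{hardy} we have $[h]\le\kappa\|V\grad h\|_{L^\infty}$, so that \emph{$\cC_\eps$ contains every element of $Y$ that satisfies the bounds \eqref{small}}.

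The first lemma shows that a decaying solution eventually enters $\cC_\eps$.

\begin{lemma}\label{L:cacc}
Let $h$ solve \eqref{relerr} with $\|h(t)\|_{L^\infty}\le\frac12$ for all $t\ge0$. Then
\[
[h(t)]^2\le2^{p+3}\|h(t)\|_{L^\infty}\qquad\text{for all }t\ge\tfrac{\log2}{p-1}.
\]
\end{lemma}

\begin{proof}
Let $v=V(1+h)$, and let $w$ be the solution of \eqref{fde} given by \eqref{scaling}. The B\'enilan--Crandall inequality \cite{BC81} states that
\[
\partial_\tau w\le\frac{w}{(1-m)\tau}.
\]
(For $k>1$, the solution $kw(k^{m-1}\tau,x)$ lies above $w$ by the comparison principle, and one differentiates at $k=1$.) Since $\partial_\tau w=\Delta w^m$, this says that $\Delta v\le\frac{T-\tau}{\tau}v^p$. Now fix $t\ge\frac{\log 2}{p-1}$, that is, $\tau\ge T/2$. Then $\Delta v\le v^p$, and therefore
\[
\grad\cdot(V^2\grad h)=V\Delta v-v\Delta V\le Vv^p+vV^p\le2^{p+1}V^{p+1}.
\]
Let $\delta=\|h(t)\|_{L^\infty}$ and $\zeta\in C_c^\infty(\Omega)$. We multiply by $(\delta-h)\zeta^2$, which lies between $0$ and $2\delta\zeta^2$, and integrate by parts:
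\begin{align*}
\|\zeta V\grad h\|_{L^2}^2&\le2^{p+2}\delta\|\zeta\|^2+2\int_\Omega V^2(\delta-h)\,\zeta\,\grad h\cdot\grad\zeta\,dx\\
&\le2^{p+2}\delta\|\zeta\|^2+\tfrac12\|\zeta V\grad h\|_{L^2}^2+8\delta^2\|V\grad\zeta\|_{L^2}^2 .
\end{align*}
Absorbing the middle term and using $8\delta^2\le 2^{p+2}\delta$, we obtain $\|\zeta V\grad h\|_{L^2}^2\le2^{p+3}\delta\|\zeta\|_Y^2$.
\end{proof}

The second lemma shows that the nonlinearity is a small perturbation on $\cC_\eps$.

\begin{lemma}\label{L:lip}
The nonlinearity $\cM$ maps $\cC_\eps$ into $Y^*$, and there is a constant $C_1$, independent of $\eps\le\frac12$, such that
\[
\|\cM(g_1)-\cM(g_0)\|_{Y^*}\le C_1\eps\|g_1-g_0\|_Y\qquad\text{for all }g_0,g_1\in\cC_\eps .
\]
\end{lemma}

\begin{proof}
For $g\in\cC_\eps$ and $\zeta\in C_c^\infty(\Omega)$, the weak form of $\cM(g)$ is
\[
\la\cM(g),\zeta\ra=\int_\Omega V^2\big(a(g)\grad g\cdot\grad\zeta+a'(g)\,\zeta\,|\grad g|^2\big)\,dx+\la b(g),\zeta\ra .
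\]
Put $z=g_1-g_0$ and $g=g_0+sz$, which belongs to $\cC_\eps$ for $s\in[0,1]$. As $z$, $\zeta$ and $\grad\zeta$ are bounded, we may differentiate under the integral:
\begin{align*}
\frac{d}{ds}\la\cM(g),\zeta\ra=\int_\Omega V^2\Big(&a(g)\grad z\cdot\grad\zeta+a'(g)\,z\grad g\cdot\grad\zeta+2a'(g)\,\zeta\grad g\cdot\grad z\\
&+a''(g)\,(z\grad g)\cdot(\zeta\grad g)\Big)\,dx+\la b'(g)z,\zeta\ra .
\end{align*}
We have $|a(g)|+|b'(g)|\lesssim\eps$ and $|a'(g)|+|a''(g)|\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{mult}, the five terms are thus bounded by $\|z\|_Y\|\zeta\|_Y$ times constant multiples of $\eps$, $[g]$, $[g]$, $[g]^2$ and $\eps$, respectively. Since $[g]\le\kappa\eps$, an integration in $s$ gives the estimate. Choosing $g_0=0$ shows that $\cM(g_1)\in Y^*$.
\end{proof}

Let $\Pi_\eps:Y\to\cC_\eps$ be the nearest-point projection, which is $1$-Lipschitz. Our truncated problem is
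\begin{equation}\label{trunc}
\partial_th+\cL h=\cM^\eps(h),\qquad\cM^\eps=\cM\circ\Pi_\eps .
\end{equation}
The map $\cM^\eps:Y\to Y^*$ is globally Lipschitz with constant $C_1\eps$, vanishes at $0$, and agrees with $\cM$ on $\cC_\eps$.

\section{Invariant manifolds}\label{S3}
We begin with the linear equation. For an interval $I$ and a real number $\lambda$ that is not an eigenvalue of $\cL$, let $X(I)$ and $X_*(I)$ be the spaces defined by the norms
\[
\|u\|_X=\|e^{\lambda t}u\|_{L^2(I;Y)},\qquad\|f\|_{X_*}=\|e^{\lambda t}f\|_{L^2(I;Y^*)},
\]
and let
\[
\Gamma=\sup_j\frac{\mu_j+p}{|\mu_j-\lambda|}\in[1,\infty).
\]
Given $f\in X_*(I)$, extended by zero outside $I$, we define $Gf$ through its coefficients,
\begin{equation}\label{green}
(Gf)_j(t)=\begin{cases}
\displaystyle\phantom{-}\int_{-\infty}^te^{-\mu_j(t-s)}f_j(s)\,ds&\text{if }\mu_j>\lambda,\\[3mm]
\displaystyle-\int_t^{\infty}e^{-\mu_j(t-s)}f_j(s)\,ds&\text{if }\mu_j<\lambda .
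\end{cases}
\end{equation}

\begin{lemma}\label{L:lin}
The function $u=Gf$ solves $\partial_tu+\cL u=f$ on $I$, and
\[
\|u\|_X\le\Gamma\|f\|_{X_*},\qquad\sup_{t\in I}e^{\lambda t}\|u(t)\|\le\sqrt\Gamma\,\|f\|_{X_*}.
\]
\end{lemma}

\begin{proof}
Clearly $u_j'+\mu_ju_j=f_j$. The function $e^{\lambda t}u_j$ is the convolution of $e^{\lambda t}f_j$ with a kernel whose modulus is $e^{-|\mu_j-\lambda||t|}$ on one half-line and zero on the other. Both the $L^1$ norm and the squared $L^2$ norm of this kernel are at most $\Gamma/(\mu_j+p)$. Young's inequality thus yields
\[
(\mu_j+p)\|e^{\lambda t}u_j\|_{L^2(\R)}^2\le\Gamma^2\,\frac{\|e^{\lambda t}f_j\|^2_{L^2(\R)}}{\mu_j+p},\qquad
\|e^{\lambda t}u_j\|_{L^\infty(\R)}^2\le\Gamma\,\frac{\|e^{\lambda t}f_j\|^2_{L^2(\R)}}{\mu_j+p}.
\]
Summing over $j$ gives the two bounds. It also shows that $\sum_ju_j\varphi_j$ converges in $L^2_{p+1}$ locally uniformly in time, so that $u$ is continuous.
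\end{proof}

From now on we take $\lambda=\lambda_-$, unless stated otherwise, and
\[
0<\eps<\eps_0=\min\Big\{\frac12,\frac1{2\Gamma C_1}\Big\}.
\]
Then $\cM^\eps:Y\to Y^*$ has Lipschitz constant at most $1/(2\Gamma)$.

\subsection{Center manifold}
\begin{definition}
A \emph{history} is a solution of \eqref{trunc} on $\R_-=(-\infty,0]$ that belongs to $X(\R_-)$. The \emph{center manifold} is the set
\[
W^c_\eps=\{u(0):\ u\text{ is a history}\}.
\]
\end{definition}

\begin{lemma}\label{L:graph}
The set $W^c_\eps$ is the graph of a $1$-Lipschitz map $\theta_\eps:E_c\to E_s$ with $\theta_\eps(0)=0$.
\end{lemma}

\begin{proof}
We work on $I=\R_-$. A solution of $\partial_tu+\cL u=0$ has coefficients $c_je^{-\mu_jt}$, and it can belong to $X(\R_-)$ only if $c_j=0$ whenever $\mu_j>\lambda_-$. Conversely, for $\xi\in E_c$,
\[
\|e^{-t\cL}\xi\|_X^2=\sum_{\mu_j<\lambda_-}\frac{\mu_j+p}{2(\lambda_--\mu_j)}\,\xi_j^2\le\Gamma\|\xi\|^2 .
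\]
By Lemma \ref{L:lin}, the histories are therefore exactly those $u\in X(\R_-)$ that satisfy
\[
u=e^{-t\cL}\xi+G\cM^\eps(u)\qquad\text{for some }\xi\in E_c .
\]
For fixed $\xi$, the right-hand side is a contraction of $X(\R_-)$ with constant $\frac12$. Hence there is a unique fixed point $u^\xi$, and we have $u^0=0$ and $\|u^\xi-u^\eta\|_X\le2\sqrt\Gamma\,\|\xi-\eta\|$. Define
\[
\theta_\eps(\xi)=\big(G\cM^\eps(u^\xi)\big)(0),\qquad\text{so that}\qquad u^\xi(0)=\xi+\theta_\eps(\xi).
\]
The second integral in \eqref{green} vanishes at $t=0$, which means that $\theta_\eps(\xi)\in E_s$. Finally, $\theta_\eps(0)=0$, and the pointwise bound of Lemma \ref{L:lin} gives
\[
\|\theta_\eps(\xi)-\theta_\eps(\eta)\|\le\frac{\sqrt\Gamma}{2\Gamma}\|u^\xi-u^\eta\|_X\le\|\xi-\eta\|.\qedhere
\]
\end{proof}

The next lemma justifies the terminology. It is not needed for the estimate \eqref{approx}.

\begin{lemma}[Invariance]\label{L:inv}
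Equation \eqref{trunc} generates a semi-flow $S_t$ on $L^2_{p+1}$, and $S_t(W^c_\eps)=W^c_\eps$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:lin} on a bounded interval $I=[0,t_1]$ with $\lambda=-p$. Then its constant equals $1$, and $G$ is the usual Duhamel integral. For $u_0\in L^2_{p+1}$ we have $\|e^{-t\cL}u_0\|_X\le\|u_0\|$, and the solutions of \eqref{trunc} on $I$ with initial datum $u_0$ are the fixed points of the contraction $u\mapsto e^{-t\cL}u_0+G\cM^\eps(u)$. So there is exactly one, for every $t_1$. If a history is continued in this way to all of $\R$, then each of its time translates restricts to a history. This gives the invariance.
\end{proof}

\subsection{Exponential tracking}
The trajectory that approximates a given solution is found directly, as a correction of that solution after it has been switched off in the past.

\begin{lemma}\label{L:track}
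Let $h$ solve \eqref{trunc} on $[-1,\infty)$. Then there is a solution $\tilde h$ of \eqref{trunc} on $\R$ that takes its values in $W^c_\eps$ and satisfies
\[
\|h(t)-\tilde h(t)\|\lesssim e^{-\lambda_-t}\,\|h\|_{L^2((-1,0);Y)}\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi(t)$ with $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge0$, and extend $h$ by zero to $t<-1$. The function $\tilde h=\chi h+z$ solves \eqref{trunc} on $\R$ provided that $z$ solves
\[
\partial_tz+\cL z=R(z),\qquad R(z)=\cM^\eps(\chi h+z)-\chi\cM^\eps(h)-\chi'h .
\]
The term $R(0)$ vanishes for $t\notin[-1,0]$, and thus $\|R(0)\|_{X_*}\lesssim\|h\|_{L^2((-1,0);Y)}$. Consequently, $R$ maps $X(\R)$ into $X_*(\R)$ with Lipschitz constant at most $1/(2\Gamma)$. By Lemma \ref{L:lin}, the map $GR$ is a contraction of $X(\R)$. Its fixed point $z$ satisfies
\[
\|R(z)\|_{X_*}\le\|R(0)\|_{X_*}+\frac1{2\Gamma}\|z\|_X\le\|R(0)\|_{X_*}+\frac12\|R(z)\|_{X_*},
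\]
and hence $e^{\lambda_-t}\|z(t)\|\le2\sqrt\Gamma\,\|R(0)\|_{X_*}$ for all $t$. This is the asserted estimate, because $z=\tilde h-h$ for $t\ge0$. Finally, $z\in X(\R)$ and $\chi h$ vanishes for $t\le-1$. So for every $s\in\R$ the restriction of $\tilde h(s+\cdot)$ to $\R_-$ is a history, and $\tilde h(s)\in W^c_\eps$.
\end{proof}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps\in(0,\eps_0)$, let $\theta_\eps$ be the map from Lemma \ref{L:graph}, and let $h$ be a solution of \eqref{relerr} with $\|h(t)\|_{L^\infty}\to0$. Since $Vh=v-V$, we have $h\in L^2_{loc}(Y)$. For large times $h$ is bounded, and smooth in the interior, and hence continuous with values in $L^2_{p+1}$.

Lemma \ref{L:cacc}, applied after a shift in time, shows that $[h(t)]\to0$. We can thus choose $t_0>1$ so large that $h(t)\in\cC_\eps$ for almost every $t\ge t_0-1$. In particular, $h$ solves \eqref{trunc} on $[t_0-1,\infty)$. Moreover, $\|h(t)\|_Y\lesssim\eps$ there, by \eqref{mult} with $\zeta=1$.

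Lemma \ref{L:track}, applied to $h(t_0+\cdot)$, now provides a solution $\tilde h_\eps$ of \eqref{trunc} with values in $W^c_\eps=\graph\theta_\eps$ that satisfies \eqref{approx}. On any time interval on which \eqref{small} holds, we have $\tilde h_\eps(t)\in\cC_\eps$ for almost every $t$. Then $\cM^\eps(\tilde h_\eps)=\cM(\tilde h_\eps)$, so that $\tilde h_\eps$ solves \eqref{relerr} on that interval.
\end{proof}

\end{document}
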